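# Short proofs of the Goto–Takahashi–Taniguchi theorems on almost Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cohen–Macaulay local ring of dimension $d\ge1$, with canonical module $K$ and infinite residue field, is almost Gorenstein exactly when $\mathfrak mK=\mathfrak my+(x_1,\dots,x_{d-1})K$ for some $y\in K$ and $x_i\in\mathfrak m$. We prove this directly and use it to give short proofs of the main theorems of Goto, Takahashi and Taniguchi. We also replace their case-by-case proof for curve singularities of finite representation type by an argument that needs no classification and works in every characteristic.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension $d\ge1$ and type $r$, with canonical module $K$ and with $k$ infinite. We write $\mu$, $\ell$ and $e$ for number of generators, length and multiplicity. A ring is *generically Gorenstein* if its total ring of fractions is Gorenstein.

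Following [GTT], $R$ is *almost Gorenstein* if there is an exact sequence
$$0\to R\to K\to C\to0\qquad\text{with }\mu(C)=e(C).$$
For a Cohen–Macaulay standard graded $k$-algebra $S$ with $a$-invariant $a$, one asks for such a graded sequence with $K_S(-a)$ in place of $K$. The algebra $S$ is *level* if $K_S(-a)$ is generated in degree $0$.

### The theorems

The introduction of [GTT] displays four theorems and announces applications to tangent cones and to finite representation type. We prove all of these. The central result is the following characterization.

**Theorem A** ([GTT, Theorems 1.2 and 1.3]). *For a sequence $\mathbf x$ in $R$ and $y\in K$, let $\mathbb X(\mathbf x,y)$ be the tensor product of the Koszul complex on $\mathbf x$ with the complex $R\xrightarrow{y}K$, placed in degrees $1$ and $0$. The following are equivalent.*

1. *$R$ is almost Gorenstein.*
2. *For some $R$-sequence $\mathbf x$ of length $d-1$ and some $y$, the complex $\mathbb X(\mathbf x,y)$ is acyclic and $H_0\cong k^{r-1}$.*
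3. *For some $R$-sequence $\mathbf x$ and some $y$, the complex $\mathbb X(\mathbf x,y)$ is acyclic and $\mathfrak mH_0=0$.*

*If $I\ne R$ is an ideal isomorphic to $K$, they are also equivalent to:*

4. *There is a parameter ideal $Q=(f_1,\dots,f_d)$ with $f_1\in I$ and $\mathfrak m(I+Q)=\mathfrak mQ$.*

**Theorem B** ([GTT, Theorem 1.4]). *Let $\mathfrak p$ be a prime such that $R/\mathfrak p$ is regular of dimension $d-1$. Then $R\ltimes\mathfrak p$ is almost Gorenstein if and only if $R$ is.*

**Theorem C** ([GTT, Theorem 1.6]). *Let $S$ be a non-Gorenstein Cohen–Macaulay standard graded $k$-algebra of dimension $d$. Then $S$ is almost Gorenstein and level if and only if it is generically Gorenstein and $a=1-d$.*

The word "level" is missing from the statement in the arXiv version of [GTT], but it is assumed in the proof there (Lemma 10.2). The example in §5 shows that it is needed.

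**Theorem D** ([GTT, 11.1, 11.2, 11.4]). *Let $G=\operatorname{gr}_{\mathfrak m}R$.*

- (a) *Suppose $\mu(\mathfrak m)=e(R)+d-1$. Then $G$ is Cohen–Macaulay and level, and the following are equivalent: $R$ is almost Gorenstein; $G$ is almost Gorenstein; $G$ is generically Gorenstein.*
- (b) *If $G$ is almost Gorenstein and level, then $R$ is almost Gorenstein.*
- (c) *If $R$ is a two-dimensional rational singularity, then it is almost Gorenstein.*

**Theorem E** (extending [GTT, Theorem 12.1]). *Let $d=1$. If $R$ has finite Cohen–Macaulay representation type, or more generally has only finitely many module-finite birational extension rings, then $R$ is almost Gorenstein.*

### Previous proofs and what is new

The one-dimensional theory is due to Barucci and Fröberg [BF] and to Goto, Matsuoka and Phuong [GMP]. The simplest earlier proofs of the theorems above that I know are those of [GTT]. Okuma, Watanabe and Yoshida [OWY] gave a second proof of D(c), using sheaf cohomology on a resolution, which also covers elliptic singularities.

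| Theorem | The proof in [GTT] uses | The proof here uses |
|---|---|---|
| A | ascent and descent along superficial elements, the derived category, and [GMP, Theorem 3.11] | one equation, $(\star)$ below |
| B | induction on $d$, with [GMP, Theorem 6.5] as the base case | a direct computation of both sides of $(\star)$ |
| D | two inductions on $d$, [GMP, Theorem 3.11], and canonical filtrations | the fact that $(\star)$ is the same equation for $R$ and for $G$ |
| E | the ADE classification and a case analysis of the overrings of simple singularities | one uniserial module and $K:K=R$ |

These four proofs are the contribution of this paper. None uses induction on dimension, and no result about almost Gorenstein rings is quoted. Theorem E is also stronger than the original, which assumes that $R$ is complete and that $k$ is algebraically closed of characteristic $0$.

Three ingredients follow [GTT] and are proved again here: Lemma 1, the Hilbert series computation for Theorem C (with its two directions merged), and the deduction of D(c) from D(a). For $d=1$, the equation $(\star)$ is essentially the criterion of [GMP, Theorem 3.11]. For normal surfaces its right-hand side appears in [OWY].

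### Standard facts

All modules are finitely generated. We use the following textbook facts and their graded versions.

**(F1)** [BH, §§3.3, 3.6] The module $K$ is faithful and maximal Cohen–Macaulay, $\mu(K)=r$, and $\operatorname{End}K=R$. The functor $\operatorname{Hom}(-,K)$ is a duality on maximal Cohen–Macaulay modules. Canonical modules localize. Given an $R$-sequence $\mathbf x$, a maximal Cohen–Macaulay module $M$ is canonical if and only if $M/\mathbf xM$ is canonical over $R/\mathbf xR$. The canonical module of an Artinian local ring is the injective hull of its residue field, and has the same length as the ring. If $R$ is generically Gorenstein, then $K$ is isomorphic to an ideal.

**(F2)** [BH, §1.1] An exact sequence $0\to M'\to M\to M''\to0$ stays exact modulo any $M''$-sequence.

**(F3)** [BH, §§4.6–4.7], [HS, Chapter 8] Call a sequence $\mathbf x$ in $\mathfrak m$ a *reduction on $M$* if $\mathfrak m^{n+1}M=\mathbf x\mathfrak m^nM$ for some $n$. Let $M\ne0$ have dimension $s$. A general sequence of length $s$ is a reduction on $M$. For any reduction $\mathbf x$ of length $s$, we have $\ell(M/\mathbf xM)=e(M)$ if and only if $M$ is Cohen–Macaulay.

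Here "general" means that the image in $(\mathfrak m/\mathfrak m^2)^s$ lies in a suitable nonempty Zariski-open set. Finitely many such conditions can be imposed at once. In particular, for a nonzerodivisor $f\in\mathfrak m$, a general sequence of length $d-1$ is a system of parameters of $R/fR$, and hence an $R$-sequence.

## 2. The equation

Call $y\in K$ *faithful* if $\operatorname{ann}y=0$, and *good* if moreover $\mu(K/Ry)=e(K/Ry)$. Thus $R$ is almost Gorenstein if and only if $K$ has a good element.

**Lemma 1.** *Let $y\in K$ and $C=K/Ry$. Let $\mathbf x$ be a sequence of $d-1$ elements of $\mathfrak m$.*

- (a) *The element $y$ is faithful if and only if $\dim C<d$. In that case $R$ is generically Gorenstein, and $C$ is zero or Cohen–Macaulay of dimension $d-1$.*
- (b) *If $\mathfrak mC=\mathbf xC$, then $y$ is good. Conversely, if $y$ is good and $\mathbf x$ is a reduction on $C$, then $\mathfrak mC=\mathbf xC$.*

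*Proof.* (a) At a minimal prime $P$, the modules $R_P$ and $K_P$ have the same finite length. So $y\colon R_P\to K_P$ is injective if and only if it is surjective, and then $R_P$ is Gorenstein. Since $R$ is unmixed, this proves the equivalence. The depth lemma gives $\operatorname{depth}C\ge d-1$.

(b) If $\mathfrak mC=\mathbf xC$, then $\dim C<d$ and $\mathbf x$ is a reduction on $C$. So in both directions $y$ is faithful, and (a) and (F3) give $e(C)=\ell(C/\mathbf xC)$. This equals $\mu(C)=\ell(C/\mathfrak mC)$ exactly when $\mathfrak mC=\mathbf xC$. ∎

**Proposition 2.** *The ring $R$ is almost Gorenstein if and only if*
$$\mathfrak mK=\mathfrak my+\mathbf xK\tag{$\star$}$$
*for some $y\in K$ and some $\mathbf x=x_1,\dots,x_{d-1}$ in $\mathfrak m$. In that case there is a good $y\notin\mathfrak mK$. For this $y$, $(\star)$ holds whenever $\mathbf x$ is a reduction on $K/Ry$, and in particular for general $\mathbf x$.*

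*Proof.* If $(\star)$ holds, then $y$ is good by Lemma 1(b). If $R$ is Gorenstein, a generator $y$ of $K$ has all the stated properties.

So suppose that $R$ is not Gorenstein, that $y$ is good, and that $\mathbf x$ is a reduction on $C=K/Ry\neq0$. By Lemma 1(b),
$$\mathfrak mK\subseteq Ry+\mathbf xK.$$
It suffices to show that $y\notin\mathfrak mK$. Indeed, the coefficients of $y$ in this inclusion must then lie in $\mathfrak m$, which gives $(\star)$.

Suppose $y\in\mathfrak mK$, and let bars denote reduction modulo $\mathbf x$. Then $\mathfrak m\bar K=\bar R\bar y$. This module is free of rank one over $\bar R$ by (F2), because $\mathbf x$ is a $C$-sequence. By Nakayama's lemma it is generated by a single product $bz$, with $b\in\mathfrak m$ and $z\in\bar K$. Since $bz$ has zero annihilator in $\bar R$, so does $z$. Hence $\mathfrak mz\subseteq\bar Rbz$ gives $\mathfrak m\bar R=b\bar R$. Thus $\mathfrak m=(b,\mathbf x)$, so $R$ is regular, a contradiction. ∎

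## 3. Proof of Theorem A

Let $\mathbf x$ be an $R$-sequence. The complex $\mathbb X(\mathbf x,y)$ is the mapping cone of the map induced by $y$ between the Koszul complexes of $\mathbf x$ on $R$ and on $K$. Both Koszul complexes are acyclic. Hence $H_1$ and $H_0$ are the kernel and cokernel of
$$\bar y\colon R/\mathbf xR\to K/\mathbf xK,$$
and there is no other homology. Put $C=K/Ry$, so that $H_0=C/\mathbf xC$.

(1)⇒(2). Take a good $y\notin\mathfrak mK$ and a general $\mathbf x$ of length $d-1$. The map $\bar y$ is injective by Lemma 1(a) and (F2). By $(\star)$, its cokernel is $K/(Ry+\mathfrak mK)\cong k^{r-1}$.

(2)⇒(3) is trivial.

(3)⇒(1). We have $\mathfrak mC=\mathbf xC$. If $\mathbf x$ has length at most $d-1$, pad it with zeros and apply Lemma 1(b). If it has length $d$, then $\bar y$ is an injection between modules of equal finite length. So $C/\mathbf xC=0$, whence $C=0$ and $R$ is Gorenstein.

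Now take $K=I$. Since $I$ is faithful, it contains a nonzerodivisor. By the depth lemma, $R/I$ is Cohen–Macaulay of dimension $d-1$.

(1)⇒(4). Take $y$ as in Proposition 2, which is a nonzerodivisor in $I$, and take $\mathbf x$ general. Then $Q=(y,\mathbf x)$ is a parameter ideal, and $\mathfrak mI=\mathfrak my+\mathbf xI\subseteq\mathfrak mQ$.

(4)⇒(1). The sequence $\mathbf x=f_2,\dots,f_d$ is a system of parameters of $R/I$. So $(\mathbf x)\cap I=\mathbf xI$ by (F2), and
$$\mathfrak mI\subseteq(\mathfrak mf_1+(\mathbf x))\cap I=\mathfrak mf_1+\mathbf xI.$$
This gives $(\star)$. ∎

## 4. Proof of Theorem B

By the depth lemma, $\mathfrak p$ is maximal Cohen–Macaulay. So $A=R\ltimes\mathfrak p$ is Cohen–Macaulay of dimension $d$, with canonical module $K_A=\operatorname{Hom}_R(A,K)$ [BH, 3.3.7]. Its maximal ideal $\mathfrak n=\mathfrak m\oplus\mathfrak p$ satisfies $\mathfrak n^2=\mathfrak m\mathfrak n$. Hence a sequence in $\mathfrak m$ that is a reduction on an $A$-module over $R$ is also one over $A$.

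For an $R$-sequence $\mathbf x$ of length $d-1$, the equation $(\star)$ holds if and only if it holds modulo $\mathbf x$. By Proposition 2, for general $\mathbf x$ in $\mathfrak m$, each of $R$ and $A$ is therefore almost Gorenstein if and only if its reduction modulo $\mathbf x$ is. A general $\mathbf x$ is also a regular system of parameters of $R/\mathfrak p$, so $\mathfrak p/\mathbf x\mathfrak p\cong\mathfrak m/(\mathbf x)$ by (F2). We may thus assume that $d=1$ and $\mathfrak p=\mathfrak m$.

If $R$ is a discrete valuation ring, then $R$ and $A\cong R[\varepsilon]/(\varepsilon^2)$ are both Gorenstein. Otherwise $\mathfrak m$ is not invertible, so $R:\mathfrak m=\mathfrak m:\mathfrak m=:B$, with colons taken in the total ring of fractions.

At a minimal prime $P$ of $R$ we have $A_P=R_P[\varepsilon]/(\varepsilon^2)$. So either condition in the theorem makes $R$ generically Gorenstein, and we may take $K$ to be a fractional ideal. Put $L=K:\mathfrak m$. Then
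$$K_A=K\oplus L,\qquad(b,c)\cdot(u,f)=(bu+cf,\ bf).$$
By duality, $K:\mathfrak mL=\mathfrak m:\mathfrak m=R:\mathfrak m=K:\mathfrak mK$. Hence $\mathfrak mL=\mathfrak mK$, and
$$\mathfrak nK_A=\mathfrak mK\oplus\mathfrak mK.$$

If $\mathfrak mK=\mathfrak my$ with $y\in K$, then $\mathfrak nK_A=\mathfrak n\cdot(0,y)$, which is $(\star)$ for $A$.

Conversely, suppose $\mathfrak nK_A=\mathfrak n\cdot(u,f)$. The second coordinate gives $\mathfrak mK=\mathfrak mf$, so $f$ is a nonzerodivisor. After replacing $K$ by $f^{-1}K$, we have $\mathfrak mK=\mathfrak m$, and so $K\subseteq B$.

The ring $B$ is finite over $R$, hence semilocal. None of its maximal ideals contains $K$, by Nakayama's lemma applied to the faithful $B$-module $\mathfrak m$. Since $k$ is infinite, $K$ is not a finite union of proper submodules. So $K$ contains a unit $y$ of $B$. Then $\mathfrak my=\mathfrak m=\mathfrak mK$, which is $(\star)$ for $R$. ∎

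## 5. Proof of Theorem C

Put $W=K_S(-a)$ and $s=a+d$. Lemma 1 applies to elements of $W_0$ and sequences of linear forms, by localizing at $S_+$. The Hilbert series are [BH, §4.4]
$$H_S=\frac{h(t)}{(1-t)^d},\qquad H_W=\frac{t^sh(1/t)}{(1-t)^d},\qquad h(t)=1+h_1t+\dots+h_st^s,\quad h_s\ne0.$$

If $s=1$, the reduction of $S$ modulo a linear system of parameters has its socle in degree $1$ only, so $S$ is level. If $S$ is level and generically Gorenstein, then $W_0$ contains a faithful element. Indeed, for each minimal prime $P$, the elements of $W_0$ that fail to generate $W_P\cong S_P$ form a proper subspace.

Thus, under either condition of the theorem, $S$ is level and generically Gorenstein and $W_0$ has a faithful element. It remains to show that a faithful $y\in W_0$ is good if and only if $s=1$.

The module $C=W/Sy$ is nonzero, Cohen–Macaulay of dimension $d-1$, and generated in degree $0$. For general linear forms $\mathbf x=x_1,\dots,x_{d-1}$,
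$$(1-t)H_{C/\mathbf xC}=t^sh(1/t)-h(t).$$
On the right, the coefficient of $t^s$ is $1-h_s=1-\mu(W)\neq0$. So $H_{C/\mathbf xC}$ has degree $s-1$. By Lemma 1(b), $y$ is good if and only if this degree is $0$. ∎

**Example ("level" is needed).** Let $D=k[u,v]/(v^3)$, $B=D\times D$ and $S=k\cdot1\oplus B_{\ge1}$. Then $S$ is standard graded and Cohen–Macaulay of dimension $1$. Dualizing $0\to S\to B\to k\to0$ gives $0\to B(1)\to K_S\to k\to0$. Thus $a=1\ne1-d$, and $W\supseteq B$ with $W/B\cong k(-1)$. Since $S_+W\subseteq B_{\ge1}\subseteq S$, the ring $S$ is almost Gorenstein. It is not Gorenstein, because $\dim_kW_0=2$.

## 6. Proof of Theorem D

(a) We may assume that $R$ is not regular. We first show that $\operatorname{gr}K=\operatorname{gr}_{\mathfrak m}K$ is the canonical module of $G$, up to a shift. (The Cohen–Macaulayness of $G$ is due to Sally [S], and $\operatorname{gr}K$ was studied by Ooishi [O].)

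Let $\mathbf q$ be a reduction on $R$ of length $d$, with initial forms $\mathbf q^*$. Then $\ell(\mathfrak m/\mathbf q\mathfrak m)=e(R)+d-1=\mu(\mathfrak m)$, so $\mathfrak m^2=\mathbf q\mathfrak m$. For $M=R$ or $M=K$, it follows that
$$\operatorname{gr}M/\mathbf q^*\operatorname{gr}M=M/\mathfrak mM\ \oplus\ \mathfrak mM/\mathbf qM=\operatorname{gr}(M/\mathbf qM).$$
This has length $e(M)=e(\operatorname{gr}M)$, so $\operatorname{gr}M$ is Cohen–Macaulay by (F3). Taking $M=R$ also shows that $a(G)=1-d$.

The $R/(\mathbf q)$-module $E=K/\mathbf qK$ is faithful and has simple socle. Since $\mathfrak mE\ne0=\mathfrak m^2E$, that socle is $\mathfrak mE$. Therefore $\operatorname{gr}E=E/\mathfrak mE\oplus\mathfrak mE$ also has simple socle. It has the same length as $G/(\mathbf q^*)$, so it is the injective hull of $k$ over that ring. By (F1), $\operatorname{gr}K$ is a shift of $K_G$. It is generated in degree $0$, so $G$ is level and
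$$W:=K_G(-a)\cong\operatorname{gr}K.$$

By Lemma 1(b), $G$ is almost Gorenstein if and only if
$$W_1=G_1y^*+\mathbf x^*W_0$$
for some $y^*\in W_0=K/\mathfrak mK$ and some $d-1$ linear forms $\mathbf x^*$. For lifts $y$ and $\mathbf x$, this reads $\mathfrak mK=\mathfrak my+\mathbf xK+\mathfrak m^2K$. By Nakayama's lemma it is exactly $(\star)$. So $G$ is almost Gorenstein if and only if $R$ is.

The remaining equivalence is trivial if $G$ is Gorenstein, and is Theorem C otherwise.

(b) If $G$ is Gorenstein, so is $R$ [BH, §4.5]. Otherwise Theorem C gives $h(t)=1+(\mu(\mathfrak m)-d)t$. Hence $e(R)=h(1)=\mu(\mathfrak m)-d+1$, and (a) applies.

(c) As in [GTT], we use two classical properties of a two-dimensional rational singularity. First, $\mathfrak m^2=\mathbf q\mathfrak m$ [LT, Corollary 5.4], so $\mu(\mathfrak m)=e(R)+1$. Second, every power of $\mathfrak m$ is integrally closed [L, Theorem 7.1].

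Since $R$ is normal, the second property makes $\mathcal R=R[\mathfrak mt,t^{-1}]$ normal. The localizations of $G=\mathcal R/t^{-1}\mathcal R$ at its minimal primes are thus quotients of discrete valuation rings, hence Gorenstein. Apply (a). ∎

In [GTT], parts (a) and (b) also allow $d=0$. There "almost Gorenstein" means "Gorenstein", so (b) is the fact just quoted from [BH]. In (a) we have $\mathfrak m^2=0$, so $G$ is level and all three conditions say $\mu(\mathfrak m)\le1$.

## 7. Proof of Theorem E

By an *overring* we mean a module-finite extension of $R$ inside its total ring of fractions.

**Finite representation type gives finitely many overrings.** An overring is a maximal Cohen–Macaulay $R$-module of multiplicity $e(R)$, hence a sum of at most $e(R)$ indecomposables. So the overrings fall into finitely many isomorphism classes of $R$-modules. Isomorphic overrings are equal: if $B'=cB$ with $c$ an invertible fraction, then $B'=B':B'=B:B=B$.

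Assume from now on that there are finitely many overrings. Let $tR$ be a reduction of $\mathfrak m$.

**Choice of $K$.** If $z\in R$ and $z^2=0$, then each $R+Rz/t^n$ is an overring. These lie in a single finitely generated module $M$, so $z\in\bigcap_nt^nM=0$. Hence $R$ is reduced, and $K$ is isomorphic to an $\mathfrak m$-primary ideal.

Dividing that ideal by a generator of a principal reduction, we may assume that $R\subseteq K$ and that $K$ consists of fractions integral over $R$. Then $T=R[K,\mathfrak m/t]$ is an overring, and $\mathfrak mT=tT$.

**A uniserial module.** Every $R$-module between $R+t^2T$ and $R+tT$ is a ring, because $(tT)^2=t^2T$. Put $N=(R+tT)/R$, a module of finite length. Then
$$\mathfrak mN=tN=(R+t^2T)/R.$$
So the vector space $N/\mathfrak mN$ has only finitely many subspaces. As $k$ is infinite, its dimension is at most $1$.

Thus $N\cong R/J$ for some ideal $J$, and $\mathfrak m(R/J)=t(R/J)$. Every submodule of $N$ is therefore one of the modules
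$$t^{j-1}N=(R+t^jT)/R,\qquad j\ge1.$$

**Conclusion.** Since $\mathfrak mK\subseteq tT$, we have $R+\mathfrak mK=R+t^jT$ for some $j\ge1$. The left side lies in $K$, so
$$(t^jT)K\subseteq t^jT\subseteq K.$$
Hence $t^jT\subseteq K:K=R$, and so $\mathfrak mK\subseteq R$. The cokernel of $R\subseteq K$ is then a $k$-vector space, so $R$ is almost Gorenstein. ∎

The cyclicity of $N$ is the second Drozd–Roiter condition [DR], with $T$ in place of the normalization. The proof shows that this condition alone forces $\mathfrak mK\subseteq R$.
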